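\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal clustered $3$-coloring of planar graphs]{Optimal Bounds
for $3$-Coloring Planar Graphs with Small Monochromatic Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy

\begin{abstract}
We show that every planar graph with maximum degree $\Delta$ has a
$3$-coloring whose monochromatic components have $O(\sqrt{\Delta})$
vertices. This matches a lower bound of Esperet and Joret and improves the
$O(\Delta^2)$ bound of Dujmovi\'c, Esperet, Morin, Walczak, and Wood. For
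graphs of Euler genus $g$ we obtain $O(\sqrt{\Delta}+g)$, which is also
tight. The same proof yields the optimal bound $O(n^{1/3})$ for $n$-vertex
planar graphs, where $O(n^{4/9})$ was known.
\end{abstract}
\maketitle

\section{Introduction}

Three colors are not enough to color every planar graph properly. If only
three are available, one can instead try to keep the \emph{monochromatic
components} small, these being the connected components of the subgraphs
induced by the color classes. The largest number of vertices in such a
component is the \emph{clustering} of the coloring.

Kleinberg, Motwani, Raghavan, and Venkatasubramanian~\cite{KMRV97} showed
that no constant bound on the clustering is possible for $3$-colorings of
planar graphs, and asked for a bound in terms of the maximum degree
$\Delta$. Esperet and Joret~\cite{EJ14} gave the first such bound, namely
$(15\Delta)^{32\Delta+8}$, and constructed planar graphs that require
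clustering $\Omega(\sqrt{\Delta})$. The upper bound was lowered to
$O(\Delta^{37})$ by Liu and Wood~\cite{LW}, and then to $O(\Delta^2)$ by
Dujmovi\'c, Esperet, Morin, Walczak, and Wood~\cite{DEMWW22}. To our
knowledge this has remained the best bound for the following problem.

\begin{quest}[\cite{DEMWW22}]\label{quest}
What is the least $f(\Delta)$ such that all planar graphs with maximum
degree $\Delta$ are $3$-colorable with clustering at most $f(\Delta)$?
\end{quest}

We answer Question~\ref{quest} up to a constant factor, by showing that the
lower bound of Esperet and Joret has the right order. Throughout the paper,
the constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless
a subscript indicates otherwise.

\begin{thm}\label{thm:main_intro}
Every planar graph with maximum degree $\Delta\ge 1$ has a $3$-coloring
with clustering $O(\sqrt{\Delta})$. The same holds if each vertex must
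take its color from its own list of three colors.
\end{thm}

The proof is given in Section~\ref{sec:main}. The constant it produces is
very large.

In Section~\ref{sec:surfaces} we derive two more results. The first concerns
graphs of Euler genus $g\ge 1$, for which the bounds $O(g^3\Delta^2)$ and
$O(g\Delta^6)$ were obtained in~\cite{DEMWW22}.

\begin{thm}\label{thm:genus}
Every graph with Euler genus $g$ and maximum degree $\Delta\ge 1$ has a
$3$-coloring with clustering $O(\sqrt{\Delta}+g)$.
\end{thm}

The second has no assumption on the degrees. Some $n$-vertex planar graphs
require clustering $\Omega(n^{1/3})$~\cite{KMRV97,LMST08}. Linial,
Matou\v{s}ek, Sheffet, and Tardos~\cite{LMST08} proved an upper bound of
$O(n^{1/2})$. Dujmovi\'c, Morin, Norin, and Wood~\cite{DMNW} improved it to
$O(n^{4/9})$, and Dujmovi\'c, Houdrouge, and Morin~\cite{DHM} extended the
exponent $4/9$ to all proper minor-closed classes. We close the gap for the
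plane and for every fixed surface.

\begin{thm}\label{thm:order}
Every $n$-vertex graph with Euler genus $g$ has a $3$-coloring with
clustering $O(n^{1/3}+g)$.
\end{thm}

Our proof does not use the layerings of~\cite{EJ14,LW,DEMWW22}. It builds
on the method of Dvo\v{r}\'ak and Norin~\cite{DN17,DN21}, from which we
take three ideas: deleting small configurations that can later be colored
without merging components (their \emph{sparsifiers}), coloring the sparse
remainder by means of \emph{islands}, and treating separating triangles and
stacked triangulations separately. Also closely related is a theorem of
Dvo\v{r}\'ak~\cite{Dvo23}: on a fixed surface, three colors give bounded
clustering, even from lists, provided that no long path has two further
vertices adjacent to all of its vertices. Thus it was already known that
such paths, rather than large degrees, are the obstruction, and our
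Lemma~\ref{lem:core} is in the spirit of that theorem. What we add is an
ordering of the monochromatic components in which each has boundedly many
earlier neighbors, together with a charging argument that uses this
ordering to cut the long paths at optimal cost.

Lower bounds and two open questions are discussed in
Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:preliminaries}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$.
A \emph{neighbor} of a set $X$ of vertices is a vertex outside $X$ that is
adjacent to a vertex of $X$. Colorings need not be proper. A \emph{list
assignment} $L$ gives each vertex $v$ a set $L(v)$ of exactly three colors,
and an \emph{$L$-coloring} gives each vertex $v$ a color from $L(v)$.

Surfaces are compact, connected, and without boundary. The \emph{Euler
genus} of a surface $\Sigma$ is $2-\chi(\Sigma)$, and that of a graph is
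the least Euler genus of a surface in which it embeds. We use the following
standard facts, for which see~\cite{MT01}. An $n$-vertex graph of Euler
genus at most $g$ has at most $3(n+g)$ edges. It contains at most $g$
disjoint copies of $K_5$, because Euler genus is additive over components.
If it is connected, then it embeds in a surface of Euler genus at most $g$
so that all faces are open disks.

A \emph{triangulation} is a graph with at least four vertices, embedded in
a surface so that every face is an open disk bounded by a triangle. The
neighbors of a vertex $v$ of a triangulation, in their cyclic order, form a
cycle called the \emph{link} of $v$. The next lemma uses a construction
from~\cite{EJ14}.

\begin{lem}\label{lem:triangulate}
Let $G$ be a connected graph with $|G|\ge 3$, Euler genus at most $g$, and
maximum degree at most $\Delta$. Then $G$ is a subgraph of a triangulation,
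with maximum degree at most $3\Delta$, of a surface of Euler genus at
most~$g$.
\end{lem}

\begin{proof}
Embed $G$ so that all faces are disks. In each face, with boundary walk
$x_1\dots x_\ell$, draw a new cycle $u_1\dots u_\ell$ and join $u_i$ to
$x_i$ and $x_{i+1}$, with indices modulo $\ell$. Triangulate the inside of
the new cycle in a zigzag, so that each $u_i$ is on at most two chords. The
old degrees are tripled, and the new vertices have degree at most
$6\le 3\Delta$.
\end{proof}

We need two published separator theorems. Every $n$-vertex graph of Euler
genus $g$ can be made planar by deleting $O(\sqrt{gn})$
vertices~\cite{DV95}. For every $q\ge 1$, every $n$-vertex planar graph has
a set of $O(n/\sqrt{q})$ vertices whose deletion leaves components with at
most $q$ vertices~\cite{LT80}. When $n\ge qg$, both sets have size
$O(n/\sqrt q)$, which gives the following.

\begin{lem}\label{lem:separator}
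Let $\eta>0$, and let $q$ be sufficiently large in terms of $\eta$ only.
Then every graph $F$ of Euler genus at most $g$ with $|F|\ge qg$ has a set
of at most $\eta|F|$ vertices whose deletion leaves components with at most
$q$ vertices.
\end{lem}

\section{Proof of the main theorem}\label{sec:main}

Here is an outline. We cut a triangulation along its separating triangles
and color the pieces from the outside in. The colored vertices are grouped
into monochromatic sets called clusters. These are linearly ordered, and we
make sure that each cluster has only $O(1)$ neighbors in earlier clusters.

Within one piece we can achieve constant clustering, except on long paths
of vertices of degree $4$, all adjacent to the same two vertices $a$ and
$b$. Long paths of common neighbors of two vertices also arise inside
triangles that have received three colors. Let $k\approx\sqrt\Delta$. When
$a$ and $b$ have different colors, such a path must be interrupted, about
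once in $k$ steps, by a vertex colored like $a$ or $b$. We always use the
color of the vertex in the later cluster, say $b$, and we charge the
interruption to $k$ edges at $a$. The cluster of $b$ has $O(1)$ earlier
neighbors, each of degree at most $k^2$, so it receives only $O(k)$ such
vertices in total.

We work from the start on an arbitrary surface and with a distinguished set
$Z$ of vertices, since this is needed in Section~\ref{sec:surfaces}.

Let $G$ be a triangulation and let $Z\subseteq V(G)$. The pair $(G,Z)$ is
\emph{reduced} if $|Z|\ge 4$ and every open disk bounded by a triangle of
$G$ either is a face or contains a vertex of $Z$. In a reduced pair every
vertex outside $Z$ has degree at least $4$, since the link of a vertex of
degree $3$ is a triangle. Let $Q$ be the set of vertices of degree $4$
outside $Z$. The components of $G[Q]$ are the \emph{strings} of $(G,Z)$.

\begin{lem}\label{lem:strings}
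Every string of a reduced pair $(G,Z)$ is a path. If $x_1\dots x_m$ is a
string with $m\ge 2$, then there are four distinct vertices
$a,b,x_0,x_{m+1}\notin Q$ such that the link of $x_i$ is
$x_{i-1}\,a\,x_{i+1}\,b$ for $1\le i\le m$.
\end{lem}

\begin{proof}
Suppose that a face $u_1u_2u_3$ has all its vertices in $Q$. Let $v_i$ be
the third vertex of the other face on the edge opposite $u_i$. The link of
$u_1$ is the $4$-cycle $u_2u_3v_2v_3$, and similarly for $u_2$ and $u_3$.
Hence $v_1v_2v_3$ is a triangle bounding an open disk whose vertices are
exactly $u_1,u_2,u_3$. This is impossible in a reduced pair.

Now let $uv$ be an edge of $G[Q]$, and let $a,b$ be the third vertices of
its two faces. By the above, $a,b\notin Q$. The link of $v$ has the form
$u\,a\,v'\,b$. So the only other possible neighbor of $v$ in $Q$ is $v'$,
and the faces on $vv'$ again have third vertices $a$ and $b$. Thus every
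string with at least two vertices is a path or a cycle, with links as in
the statement. If it is a cycle, or a path with $x_0=x_{m+1}$, then the
faces incident with it form a sphere, which must be the whole surface. At
most three vertices then lie outside the string, contrary to $|Z|\ge 4$.
\end{proof}

We call $a$ and $b$ the \emph{hubs} of the string. A string
$x_1\dots x_m$ is \emph{long} if $m\ge 5$. To \emph{shorten} it is to
delete $x_3,\dots,x_{m-1}$ and add an edge $x_2x_m$, drawn along the path
$x_2x_3\dots x_m$.

\begin{lem}\label{lem:shorten}
Let $(G,Z)$ be reduced, and let $G'$ be obtained by shortening all long
strings. Then $(G',Z)$ is reduced and has no long string.
\end{lem}

\begin{proof}
Clearly $G'$ is a triangulation of the same surface. Only hubs of long
strings change degree. Such a hub keeps the five neighbors
$x_0,x_1,x_2,x_m,x_{m+1}$, so no new vertex of degree $4$ appears, and no
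long string remains.

Consider an open disk that is bounded by a triangle $T$ of $G'$ and
contains no vertex of $Z$. If $T$ is a triangle of $G$, then the disk is a
face of $G$, and hence of $G'$. Otherwise $T$ uses a new edge $x_2x_m$. The
only common neighbors of $x_2$ and $x_m$ are the hubs, so $T$ bounds a face
of $G'$. The other side of $T$ contains a vertex of $Z$, as $|Z|\ge 4$.
Thus our disk is that face.
\end{proof}

The next lemma colors reduced pairs without long strings. The auxiliary
graph $J$ in its statement will be used to record pairs of hubs.

\begin{lem}\label{lem:core}
There is a constant $c\ge 1$ with the following property. Let $(G,Z)$ be a
reduced pair with no long string on a surface of Euler genus $g$, and let
$L$ be a list assignment for $G$. Let $J$ be a graph on $V(G)$, of Euler
genus at most $g$, with $\deg_J(v)\le\deg_G(v)$ for all $v$. Then there is
a set $R$ with $Z\subseteq R\subseteq V(G)$ such that every $L$-coloring of
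$G[R]$ extends to an $L$-coloring of $G$ in which
\begin{enumerate}[(i)]
\item no vertex outside $R$ has the same color as one of its neighbors
in~$Z$;
\item the union $R^*$ of the monochromatic components meeting $R$ has at
most $c(|Z|+g)$ vertices;
\item the other monochromatic components can be listed as $K_1,K_2,\dots$
so that each $K_i$ has at most $c$ vertices and, in the graph $G\cup J$,
at most $c$ neighbors in $R^*\cup K_1\cup\dots\cup K_{i-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D=12000$ and $\eps=1/20000$. Degrees and adjacency refer to $G$ unless
stated otherwise. A vertex is \emph{heavy} if it lies in $Z$ or has degree
more than $D$, and \emph{light} otherwise. Give weight $2$ to heavy
vertices and weight $1$ to light ones, and let $w(v)$ be the total weight
of the neighbors of $v$. A \emph{patch} is a set of light vertices of one
of two kinds:
\begin{itemize}
\item a single vertex $v$ with $w(v)\le 5$;
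\item four vertices, each with $w(v)\le 6$, that induce $K_4$ minus an
edge.
\end{itemize}

Patches are a weighted form of the sparsifiers of~\cite{DN21}. The first
claim is a Brooks-type argument of the kind found in~\cite{BKT00}.

\begin{claim}\label{cl:patch}
Let $S$ be an uncolored patch all of whose neighbors are colored. Then the
vertices of $S$ can be colored from their lists, one at a time, so that
each vertex, when it is colored, has at most one neighbor of its color and
no heavy neighbor of its color.
\end{claim}

\begin{proof}
The \emph{load} of a color at $v$ is the total weight of the neighbors of
$v$ that currently have this color. A color is \emph{available} at $v$ if
it lies in $L(v)$ and has load at most $1$. It suffices to give each vertex
a color that is available at its turn. If $v\in S$ has no available color,
then
\begin{equation}\label{eq:stuck}
\begin{gathered}
w(v)=6,\text{ all neighbors of $v$ have colors from $L(v)$,}\\
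\text{and each color of $L(v)$ has load exactly $2$ at $v$.}
\end{gathered}
\end{equation}
This settles the case $|S|=1$. It also shows that a vertex of $S$ with an
uncolored neighbor can always be colored.

Let $S=\{p,p',r,r'\}$, with $r$ and $r'$ non-adjacent, and let $A(v)$ be
the set of colors initially available at $v$. Suppose that
$\alpha\in A(u)\setminus A(v)$ for some adjacent $u,v\in S$. Color $u$ with
$\alpha$. The graph $G[S]-u$ is connected, and we color its vertices in
non-increasing order of distance from $v$ in this graph. Each of them
except $v$ has an uncolored neighbor at its turn. At the turn of $v$,
either $\alpha\notin L(v)$ or $\alpha$ has load at least $3$ at $v$, so
\eqref{eq:stuck} fails and $v$ can be colored.

We may thus assume that the four sets $A(v)$ are equal to one set $A$. The
neighbors of $p$ outside $S$ have total weight at most $3$, so $|A|\ge 2$.
We color in the order $r,r',p',p$, and only $p$ needs attention. If some
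$\alpha\in A$ initially has load $1$ at $p$, then we use $\alpha$ for both
$r$ and $r'$, which raises its load at $p$ to $3$. Otherwise two colors of
$L(p)$ initially have load $0$ at $p$, and the three vertices $r,r',p'$
cannot raise both loads to $2$. In both cases \eqref{eq:stuck} fails
for~$p$.
\end{proof}

Fix a maximal family $\calS$ of pairwise disjoint and pairwise non-adjacent
patches, and let $G_0$ be obtained from $G$ by deleting them. Note that
$Z\subseteq V(G_0)$.

\begin{claim}\label{cl:sparse}
If $F$ is an induced subgraph of $G_0$ with $Z\subseteq V(F)$ and
$|F|\ge 10^5(|Z|+g)$, then $|E(F)|\le(3-\eps)|F|$.
\end{claim}

\begin{proof}
Let $n=|F|$ and $\delta=3n+3g-|E(F)|$. Call a vertex of $F$ \emph{exposed}
if it has a neighbor outside $F$. We first show that at most $5\delta$
vertices are exposed.

Consider $F$ with the embedding inherited from $G$. For a face $f$ of $F$,
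let $\ell(f)$ be the total length of its boundary walks and $\chi(f)$ its
Euler characteristic. Thus $\chi(f)=1$ if $f$ is a disk, and $\chi(f)\le 0$
otherwise. Since $n-|E(F)|+\sum_f\chi(f)=2-g$ and
$\sum_f\ell(f)=2|E(F)|$, we have
\[
\sum_f\bigl(\ell(f)-3\chi(f)\bigr)=\delta-6 .
\]
A face of $F$ that is also a face of $G$ contributes $0$ to this sum. Any
other face that is a disk has $\ell(f)\ge 4$, because $n\ge 4$, the pair
$(G,Z)$ is reduced, and $Z\subseteq V(F)$. Hence every face of $F$ that is
not a face of $G$ contributes at least $\ell(f)/4$. An exposed vertex that
is not isolated in $F$ lies on a boundary walk of such a face, so there are
at most $4\delta$ of these vertices. If $F$ has $i$ isolated vertices, then
$|E(F)|\le 3(n-i+g)$, so $i\le\delta$. This proves the bound $5\delta$.

Let $U$ consist of the exposed vertices, the heavy vertices of $F$, and the
vertices of a maximal family of disjoint copies of $K_5$ in $F$. A heavy
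vertex of $F$ that is neither exposed nor in $Z$ has degree more than $D$
in $F$. Therefore
\begin{equation}\label{eq:U}
|U|\le 5\delta+|Z|+6(n+g)/D+5g .
\end{equation}

Let $W=V(F)\setminus U$. The vertices of $W$ are light and have all their
neighbors in $F$. In particular they are not adjacent to any patch of
$\calS$. By the maximality of $\calS$, the set $W$ contains no patch. For
$v\in W$, let $u(v)$ be the number of neighbors of $v$ in $U$, and let
\[
e(v)=\deg_G(v)+u(v)-6 .
\]
All heavy neighbors of $v$ are in $U$, and $\{v\}$ is not a patch, so
$e(v)\ge w(v)-6\ge 0$. Each edge of $F$ is counted at most twice in
$\sum_{v\in W}(\deg_G(v)+u(v))$. Hence
\[
\sum_{v\in W}e(v)\le 6(n+g)-6|W|=\sigma,
\qquad\text{where }\sigma:=6(|U|+g).
\]

Partition $W$ into three sets. Let $W_0$ contain the vertices with
$e(v)>0$, let $W_1$ contain those with $e(v)=0$ and $u(v)\le 1$, and let
$W_2$ contain the rest. Vertices outside $Z$ have degree at least $4$, so
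every $v\in W_2$ has degree $4$ and $u(v)=2$.

We have $|W_0|\le\sigma$. Also $\deg_G(v)\le e(v)+6\le 7e(v)$ for
$v\in W_0$, so at most $7\sigma$ edges are incident with $W_0$.

Let $v\in W_1$. Its neighbors in $W$ are all but at most one of the
vertices of its link, and there are at least four of them. They induce a
connected graph, which is not complete since $F[W]$ has no $K_5$. So three
of them induce a path, and together with $v$ they induce $K_4$ minus an
edge. This set is not a patch, so one of the three lies in $W_0$. Thus
every vertex of $W_1$ has a neighbor in $W_0$, and $|W_1|\le 7\sigma$. It
follows that at most $7\sigma+6\cdot 7\sigma=49\sigma$ edges are incident
with $W_0\cup W_1$.

Each component of $F[W_2]$ is a subpath of a string, so it has at most four
vertices. Each of these has exactly two neighbors in $W$, so the component
sends two edges to $W_0\cup W_1$. Hence $|W_2|\le 98\sigma$.

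Altogether $n\le|U|+106\sigma\le 1000(|U|+g)$. With \eqref{eq:U} and
$D=12000$, this gives $n\le 2000(5\delta+|Z|+7g)$. If
$|E(F)|>(3-\eps)n$, then $\delta<\eps n+3g$, and so
$n\le n/2+2000(|Z|+22g)$. This contradicts $n\ge 10^5(|Z|+g)$.
\end{proof}

For an induced subgraph $F$ of $G_0$, let $F^+$ be the union of $V(F)$ and
all patches of $\calS$ that are adjacent to a light vertex of $F$. Then
$|F^+|\le(4D+1)|F|$. The next claim is the island argument of~\cite{DN17},
with one extra requirement.

\begin{claim}\label{cl:island}
There are absolute constants $q$ and $d$ with the following property. If
$F$ is an induced subgraph of $G_0$ with $Z\subseteq V(F)$ and
$|F|\ge q(|Z|+g)$, then there is a non-empty set
$I\subseteq V(F)\setminus Z$ with $|I|\le q$ such that every vertex of $I$
has
\begin{itemize}
\item at most two neighbors in $V(F)\setminus I$ in the graph $G$, and
\item at most $d$ neighbors in $F^+$ in the graph $G\cup J$.
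\end{itemize}
\end{claim}

\begin{proof}
Let $\eta=\eps/10$ and $d=60D/\eta$. Let $q\ge 1/\eta>10^5$ be large enough
for Lemma~\ref{lem:separator}. Put $n=|F|$, so that $|Z|\le\eta n$ and
$g\le n$. Let $X_1$ be the set given by Lemma~\ref{lem:separator}. Let
$X_2$ be the set of vertices of $F$ with more than $d$ neighbors in $F^+$
in $G\cup J$. The set $F^+$ spans at most $6(|F^+|+g)\le 30Dn$ edges of
$G\cup J$, so $|X_2|\le\eta n$.

Start with $X=Z\cup X_1\cup X_2$. As long as some vertex of $F-X$ has at
least three neighbors in $X$, add it to $X$. If this process ended with
$X=V(F)$, then $F$ would have at least $3(n-3\eta n)>(3-\eps)n$ edges,
contrary to Claim~\ref{cl:sparse}. So $F-X$ is non-empty at the end, and we
take for $I$ the vertex set of one of its components.
\end{proof}

Starting from $G_0$, repeatedly delete a set given by
Claim~\ref{cl:island}, until fewer than $q(|Z|+g)$ vertices remain. Let $R$
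be the remaining set, and let $I_1,\dots,I_t$ be the deleted sets in
reverse order of deletion. For $0\le j\le t$ let
$F_j=G[R\cup I_1\cup\dots\cup I_j]$. Thus $I_j$ was found by applying the
claim to $F_j$.

Given an $L$-coloring of $G[R]$, color $I_1,\dots,I_t$ in this order, each
vertex of $I_j$ avoiding the colors of its at most two neighbors in
$F_{j-1}$. Every monochromatic component of $G_0$ then lies within $R$ or
within one set $I_j$. Finally, color the patches of $\calS$ using
Claim~\ref{cl:patch}. Property (i) holds, since the vertices of $Z$ are
heavy and lie in $R$.

Coloring a vertex of a patch never merges two monochromatic components.
Also, patches of $\calS$ are pairwise non-adjacent, and no monochromatic
edge joins one of them to a heavy vertex. Hence a monochromatic component
$K$ of $G$ either lies within a patch, or consists of one monochromatic
component $K^0$ of $G_0$ and some vertices of patches adjacent to light
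vertices of $K^0$. In the latter case $|K\setminus K^0|\le 4D|K^0|$, and
$K\subseteq F_j^+$ whenever $K^0$ lies in $F_j$. So
$|R^*|\le(4D+1)q(|Z|+g)$, and every other component has at most $(4D+1)q$
vertices.

List first the components meeting $I_1$, then those meeting $I_2$, and so
on, and put last the components that lie within patches. A vertex of a
patch has degree at most $12$ in $G\cup J$, so a component within a patch
has at most $48$ neighbors in $G\cup J$. If $K$ meets $I_j$, then $R^*$ and
all components listed before $K$ lie in $F_j^+$. By
Claim~\ref{cl:island}, they contain at most $qd+12\cdot 4Dq$ neighbors of
$K$ in $G\cup J$. Thus (ii) and (iii) hold with $c=q(d+48D)$, and
Lemma~\ref{lem:core} is proved.
\end{proof}

We can now prove the statement from which all our upper bounds follow.

\begin{thm}\label{thm:main}
Let $k\ge 2$ be an integer. Let $G$ be a triangulation, with maximum degree
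at most $k^2$, of a surface of Euler genus $g$, and let $L$ be a list
assignment for $G$.
\begin{enumerate}[(a)]
\item If $g=0$, then $G$ has an $L$-coloring with clustering $O(k)$.
\item If every list contains color $1$, then for every $Z\subseteq V(G)$
there is an $L$-coloring of $G$ with clustering $O(k+g+|Z|)$ in which all
vertices of $Z$ have color $1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $c$ be the constant of Lemma~\ref{lem:core}. In (b) we may assume that
$|Z|\ge 4$.

We color $G$ in rounds. The colored vertices are partitioned into
\emph{clusters}, and a vertex never changes its color or its cluster. Each
cluster is monochromatic, and adjacent vertices of the same color always
lie in the same cluster. It therefore suffices to bound the sizes of the
clusters.

Clusters are ordered by time of creation, and we write $A<B$ if $A$ is
earlier than $B$. The first cluster is the \emph{root}. A cluster is
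\emph{new} if it was created in the current round and is not the root. An
\emph{earlier neighbor} of a cluster $K$ is a neighbor of $K$ that lies in
a cluster $A<K$. Some vertices are declared \emph{charged} when they join a
cluster $K$. Each such vertex is assigned $k$ edges incident with an
earlier neighbor of $K$, and no edge is assigned twice.

Let $f$ be an open disk that is bounded by a colored triangle $T$ and
contains no colored vertex. We say that $f$ is \emph{free} if every vertex
in $f$ has a color in its list that appears on none of its neighbors in
$T$. If $f$ is not free, then $T$ has three distinct colors, and some
vertex in $f$ is adjacent to all of $T$ and has these three colors as its
list. At the end of every round the following will hold:
\begin{equation}\label{eq:free}
\begin{gathered}
\text{each face of the subgraph induced by the colored vertices}\\
\text{is a free disk bounded by a triangle.}
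\end{gathered}
\end{equation}
A round selects an induced subgraph $H$ of $G$, colors it in Steps~1 and~2,
and restores \eqref{eq:free} in Step~3.

\medskip
\noindent\textbf{The first round.}
In case (a), let $H$ be any triangle of $G$. Color it from its lists, make
its monochromatic components into clusters, and go directly to Step~3.

In case (b), start with $H=G$. As long as some open disk bounded by a
triangle of $H$ contains vertices of $H$ but none of $Z$, delete these
vertices from $H$. Put $Z_H=Z$. The resulting pair $(H,Z_H)$ is reduced.

\medskip
\noindent\textbf{Later rounds.}
Choose a face $f$ as in \eqref{eq:free} that contains a vertex of $G$, and
let $T$ be its boundary. Start with the subgraph $H$ drawn in the closure
of $f$. We regard it as a triangulation of the sphere, with an outer face
bounded by $T$. As long as some triangle of $H$ other than $T$ has vertices
inside it, delete these vertices from $H$. At the end,
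\begin{equation}\label{eq:inner}
\text{every triangle of $H$ other than $T$ bounds an inner face of $H$.}
\end{equation}
Some vertex $v\notin V(T)$ remains, since each deletion keeps a triangle
other than $T$. Put $Z_H=V(T)\cup\{v\}$. The inside of $T$ contains $v$,
and the outside of any other triangle contains a vertex of $T$. So
$(H,Z_H)$ is reduced.

\medskip
\noindent\textbf{Step 1: Coloring the shortened graph.}
Let $H'$ be obtained from $(H,Z_H)$ by shortening all long strings. Let $J$
be the graph on $V(H')$ in which $ab$ is an edge if $a$ and $b$ are the
hubs of a long string $x_1\dots x_m$ of $H$. This edge can be drawn along
the path $ax_2b$. Hence $J$ embeds in the same surface as $H'$, and
$\deg_J\le\deg_{H'}$. By Lemma~\ref{lem:shorten}, we may apply
Lemma~\ref{lem:core} to $(H',Z_H)$ and $J$. Let $R$ be the set it provides.

In the first round, give color $1$ to all of $R$ and extend the coloring to
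$H'$ as in the lemma. The set $R^*$ becomes the root, and it is followed by
the clusters $K_1,K_2,\dots$. The root contains $Z$ and has at most
$c(|Z|+g)$ vertices.

In a later round, $T$ is already colored. Give each vertex of
$R\setminus V(T)$ a color from its list that appears on none of its
neighbors in $T$. This is possible because $f$ is free and the edges added
by shortening avoid $T$. Extend the coloring to $H'$ as in the lemma. By
(i), no vertex of $H'-V(T)$ has the color of one of its neighbors in $T$.
The monochromatic components of $H'-V(T)$ become new clusters: first those
contained in $R^*$, then $K_1,K_2,\dots$. Here $|R^*|\le 4c$, since $H'$
lies on the sphere and $|Z_H|=4$.

For a new cluster $K$, let $K^{(1)}$ be its present vertex set and let
$N^{(1)}(K)$ be its present set of earlier neighbors in the graph
$H'\cup J$. In both kinds of round,
\begin{equation}\label{eq:step1}
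|K^{(1)}|\le 4c\qquad\text{and}\qquad|N^{(1)}(K)|\le 4c .
\end{equation}

\medskip
\noindent\textbf{Step 2: Coloring the long strings.}
Let $x_1\dots x_m$ be a long string of $H$. Write $y_0y_1\dots y_{p+1}$ for
its subpath $x_2\dots x_m$. Thus $p\ge 2$, the vertices $y_1,\dots,y_p$ are
uncolored, and $y_0y_{p+1}$ is an edge of $H'$. Name the hubs $a$ and $b$
so that their clusters satisfy $A\le B$. The string is \emph{regular} if
both $y_0$ and $y_{p+1}$ lie in clusters later than $B$, and
\emph{irregular} otherwise.

Some of the uncolored vertices receive a \emph{guard}. If $1<i<p$ and $k$
divides $i$, then the guard of $y_i$ is $y_{i-1}$. If the string is
irregular, then in addition $y_1$ has guard $y_0$, and $y_p$ has guard
$y_{p+1}$. Color $y_1,\dots,y_p$ in this order from their lists. A vertex
with a guard avoids the colors of $a$ and of its guard. Every other vertex
avoids the colors of $a$ and $b$.

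Each $y_i$ with $1\le i\le p$ that receives the color of $b$ joins $B$.
This can happen only if $a$ and $b$ have different colors, and then $A<B$.
If moreover $1<i<p$, then $k$ divides $i$. In that case we declare $y_i$
charged and assign to it the edges $ay_{i-k+1},\dots,ay_i$.

A \emph{run} is a maximal monochromatic subpath of $y_1\dots y_p$ whose
color is not that of $b$. Because of the guards, a run has at most $k+1$
vertices. If a run is adjacent to $y_0$ or $y_{p+1}$ and has the color of
that vertex, then it joins the cluster of that vertex. This happens only in
regular strings. It is unambiguous, because if $y_0$ and $y_{p+1}$ have the
same color then, being adjacent in $H'$, they lie in the same cluster.
Every other run becomes a new cluster, with at most four neighbors in $H$.
Adjacent vertices of the same color still lie in the same cluster.

We do this for every long string. The next claim also holds, trivially,
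when Step~3 begins in the first round of case (a).

\begin{claim}\label{cl:step2}
Only new clusters gain vertices in Step~2. Once $H$ is colored, each new
cluster has at most $16ck$ uncharged vertices and at most $8c$ earlier
neighbors.
\end{claim}

\begin{proof}
Suppose that some $y_i$ joins $B$. Then $A<B$, so $B$ is not the root. If
$B$ were not new, we would be in a later round with $a,b\in V(T)$. Then
$aby_i$ would be a triangle of $H$ other than $T$. It bounds no face, since
$a$ and $b$ are opposite in the link of $y_i$, and this contradicts
\eqref{eq:inner}. Suppose next that a run joins the cluster of $y_0$ or
$y_{p+1}$. This cluster is later than $B$, so it is not the root. It was
created in the current round, because strings avoid $Z_H$. This proves the
first assertion.

The two bounds are clear for clusters created in Step~2. Let $K$ be a new
cluster created in Step~1. Strings are disjoint, so each vertex plays the
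role of $y_0$ or $y_{p+1}$ at most once. By \eqref{eq:step1}, at most $4c$
runs join $K$. Any other uncharged vertex that joins $K$ is the vertex
$y_1$ or $y_p$ of an irregular string with $B=K$. In such a string, one of
$y_0,y_{p+1}$ lies in $K^{(1)}\cup N^{(1)}(K)$, so there are at most $8c$
such strings. Hence $K$ has at most $4c+4c(k+1)+16c\le 16ck$ uncharged
vertices.

An earlier neighbor of $K$ outside $N^{(1)}(K)$ must be joined to $K$ by an
edge of $H$ that is not in $H'$. Fix a long string, and note that all of
$y_1,\dots,y_p$ lie in $B$ or in later clusters.

First consider an edge between a hub and $y_i$, where $1\le i\le p$. The
hub is not later than $y_i$, so this edge matters only if $y_i\in K$. Then
$K=B$, or $K^{(1)}$ contains $y_0$ or $y_{p+1}$. In either case both hubs
lie in $K^{(1)}\cup N^{(1)}(K)$; for $K=B$ we use here the edge $ab$
of~$J$.

Now consider the edges of the path $y_0\dots y_{p+1}$. If $K=B$, then the
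only vertices of the path that can be earlier than $K$ are $y_0$ and
$y_{p+1}$. These are adjacent to $b$ in $H'$, so they are already counted.
If $K\ne B$, then $K$ meets the path in an initial segment and a final
segment, either of which may be empty. So the edges of the path give $K$ at
most one neighbor for each of $y_0,y_{p+1}$ that lies in $K^{(1)}$.

Summing over all long strings, $K$ has at most
$|N^{(1)}(K)|+|K^{(1)}|\le 8c$ earlier neighbors.
\end{proof}

\medskip
\noindent\textbf{Step 3: Making all faces free.}
Consider a face of $H$ that is not free; in a later round we consider inner
faces only. Its three vertices have distinct colors. Name them $a,b,u_0$ so
that their clusters satisfy $A<B<C$, and let $\Lambda$ be the set of their
colors. The cluster $C$ is new, since it is not the root and, in a later
round, the face has a vertex outside $T$. All disks below are taken within
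this face.

Define $u_1,u_2,\dots,u_s$ as follows. Given $u_i$, let $u_{i+1}$ be the
vertex inside the triangle $abu_i$ that is adjacent to $a$, $b$, and $u_i$
and has list $\Lambda$. By planarity there is at most one such vertex, and
we stop when there is none.

If $s<2k$, then we add $u_1,\dots,u_s$ to $C$, giving them its color. Each
resulting face other than $abu_s$ has two vertices in $C$, and is therefore
free. The face $abu_s$ is free because the sequence has stopped.

Suppose that $s\ge 2k$. The $k$ open disks bounded by the triangles
$au_ju_{j+1}$ with $k\le j<2k$ are pairwise disjoint. As
$\deg_G(a)\le k^2$, we can choose such a $j$ for which the disk contains at
most $k$ neighbors of $a$. Add $u_1,\dots,u_j$ to $C$, and add
$b':=u_{j+1}$ to $B$, with the corresponding colors. Declare $b'$ charged
and assign to it the edges $au_1,\dots,au_k$. Each resulting face other
than $ab'u_j$ has two vertices in $B$ or two in $C$, and is therefore free.
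Inside $ab'u_j$, define a second sequence in the same way, with $b'$ and
$u_j$ in place of $b$ and $u_0$. Its terms are neighbors of $a$, so there
are at most $k$ of them. Add them all to $C$. As before, all resulting
faces are free.

In both cases $C$ gains at most $3k$ vertices and at most one earlier
neighbor, namely $b'$. The cluster $B$ gains at most one vertex, which is
charged. It gains no earlier neighbor, as $a$ is already adjacent to $b$.
No other cluster gains a vertex or an earlier neighbor.

We treat all faces of $H$ that are not free in this way. Then
\eqref{eq:free} holds, and the round ends. Each round colors at least one
vertex, so eventually all of $G$ is colored.

\medskip
\noindent\textbf{The sizes of the clusters.}
The root never grows. It has at most three vertices in case (a), and at
most $c(|Z|+g)$ in case (b).

Let $K$ be any other cluster, and consider the round in which it is
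created. A face of $H$ for which $K$ plays the role of $C$ in Step~3 is
incident with an edge between two of the at most $8c$ earlier neighbors
counted in Claim~\ref{cl:step2}. So there are at most
$2\binom{8c}{2}\le 64c^2$ such faces. At the end of this round, $K$ thus
has at most
\[
16ck+64c^2\cdot 3k\le 208c^2k
\]
uncharged vertices, and at most $8c+64c^2\le 72c^2$ earlier neighbors.

Neither number changes in subsequent rounds. Indeed, all vertices colored
in Steps~1 and~2 of such a round go to clusters later than $K$, and in
Step~3 the cluster $K$ can only play the role of $A$ or $B$.

It remains to count charged vertices. An edge assigned during the treatment
of a string or a face joins a previously colored vertex to a vertex colored
during that treatment. Within one string, the assigned sets of edges are
disjoint. So no edge is assigned twice, as promised. Each charged vertex of
$K$ is assigned $k$ of the at most $72c^2\cdot k^2$ edges incident with
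earlier neighbors of $K$. Hence $K$ has at most $72c^2k$ charged vertices,
and $|K|\le 280c^2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main_intro}]
We may assume that the graph is connected and has at least three vertices.
By Lemma~\ref{lem:triangulate}, it is a subgraph of a triangulation of the
sphere with maximum degree at most $3\Delta$. Give arbitrary lists to the
added vertices, and apply Theorem~\ref{thm:main}(a) with
$k=\lceil\sqrt{3\Delta}\,\rceil$.
\end{proof}

\section{Extension to surfaces and to unbounded degree}\label{sec:surfaces}

Theorem~\ref{thm:genus} is the case $Z=\varnothing$ of the following
statement.

\begin{cor}\label{cor:precolored}
Let $G$ be a graph with Euler genus at most $g$ and maximum degree at most
$\Delta$, where $\Delta\ge 1$, and let $Z\subseteq V(G)$. Then $G$ has a
$3$-coloring with clustering $O(\sqrt\Delta+g+|Z|)$ in which all vertices
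of $Z$ have color~$1$.
\end{cor}

\begin{proof}
Give color $1$ to the components of $G$ with at most two vertices. To each
other component apply Lemma~\ref{lem:triangulate}, and then
Theorem~\ref{thm:main}(b) with $k=\lceil\sqrt{3\Delta}\,\rceil$ and all
lists equal to $\{1,2,3\}$.
\end{proof}

Since the cost of $Z$ is additive, we can afford to split vertices of large
degree and force all the parts to have the same color.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $G$ be an $n$-vertex graph embedded in a surface of Euler genus $g$,
and let $d=\lceil n^{2/3}\rceil$. For each vertex $v$ of degree more than
$d$, divide the edges at $v$ into $\lceil\deg_G(v)/d\rceil$ intervals of
their cyclic order, each with at most $d$ edges. Replace $v$ by a path
$P_v$ with one vertex for each interval, in order, and attach the edges of
each interval to the corresponding vertex. The resulting graph $G_1$ embeds
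in the same surface and has maximum degree at most $d+2$. Let $Z$ be the
set of all vertices of the paths $P_v$. Then
\[
|Z|\le\sum_{v\in V(G)}\frac{2\deg_G(v)}{d}\le\frac{12(n+g)}{d}
\le 12(n^{1/3}+g).
\]
By Corollary~\ref{cor:precolored}, $G_1$ has a $3$-coloring with clustering
$O(n^{1/3}+g)$ in which every path $P_v$ has color $1$. Contracting these
paths gives a $3$-coloring of $G$ and does not increase the clustering.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Together with the constructions in~\cite{EJ14} and~\cite{KMRV97,LMST08},
our results show that the optimal clustering for $3$-colorings of planar
graphs is $\Theta(\sqrt\Delta)$ in terms of the maximum degree, and
$\Theta(n^{1/3})$ in terms of the number of vertices.

The linear dependence on the genus is also necessary. There is a constant
$\Delta_0$ such that, for all large $N$, some $N$-vertex graph of maximum
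degree at most $\Delta_0$ has an edge between any two disjoint sets of at
least $N/9$ vertices; sufficiently good expanders have this property
(see~\cite{HLW06}). In a $3$-coloring of such a graph, some color class has
at least $N/3$ vertices. If all its components had fewer than $N/9$
vertices, we could group them into two sets of size at least $N/9$ with no
edge between them. So the clustering is at least $N/9$. The Euler genus is
at most the number of edges, which is at most $\Delta_0N/2$. Combined with
the planar examples, this shows that Theorem~\ref{thm:genus} is tight up to
a constant factor for all $g$ and all $\Delta\ge\Delta_0$.

Our proof says little about the constant in Theorem~\ref{thm:main_intro}.

\begin{quest}
With $f$ as in Question~\ref{quest}, does $f(\Delta)/\sqrt\Delta$ converge,
and if so, to what limit?
\end{quest}

Liu and Oum~\cite{LO18} proved that graphs of bounded degree in any proper
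minor-closed class $\mathcal G$ are $3$-colorable with bounded clustering,
and the bound $O_{\mathcal G}(\Delta^5)$ is given in~\cite{DEMWW22}. In
that generality the exponent $1/2$ is not attainable, as the following
example shows.

Fix $m\ge 1$. Subdivide a triangle into a triangular grid, so fine that no
connected subgraph with at most $m$ vertices meets all three sides. For
each small triangle, add $3m$ new vertices adjacent to its three corners.
The resulting graph is a clique-sum of planar graphs, so it has no $K_5$
minor, and its maximum degree is at most $18m+6$. Suppose that it has a
$3$-coloring with clustering at most $m$. Label each monochromatic
component of the grid with a side that it misses. By Sperner's Lemma, the
corners of some small triangle have three different labels, and hence three
different colors. One of these corners shares its color with at least $m$
of the added vertices, a contradiction. Thus $K_5$-minor-free graphs can
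require clustering $\Omega(\Delta)$.

\begin{quest}
Let $\mathcal G$ be a proper minor-closed class. Does every graph in
$\mathcal G$ with maximum degree $\Delta\ge 1$ have a $3$-coloring with
clustering $O_{\mathcal G}(\Delta)$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BKT00} O.V. Borodin, A.V. Kostochka, and B. Toft,
\emph{Variable degeneracy: extensions of Brooks' and Gallai's theorems},
Discrete Math. {\bf 214} (2000), 101--112.

\bibitem{DV95} H.N. Djidjev and S.M. Venkatesan,
\emph{Planarization of graphs embedded on surfaces},
Graph-Theoretic Concepts in Computer Science (WG 1995), Lecture Notes in
Comput. Sci. {\bf 1017}, Springer, 1995, 62--72.

\bibitem{DEMWW22} V. Dujmovi\'c, L. Esperet, P. Morin, B. Walczak, and
D.R. Wood, \emph{Clustered 3-colouring graphs of bounded degree},
Combin. Probab. Comput. {\bf 31} (2022), 123--135.

\bibitem{DHM} V. Dujmovi\'c, H. Houdrouge, and P. Morin,
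\emph{3-Colouring graphs excluding a fixed minor},
arXiv:2607.02159, 2026.

\bibitem{DMNW} V. Dujmovi\'c, P. Morin, S. Norin, and D.R. Wood,
\emph{3-Colouring planar graphs}, arXiv:2507.03163, 2025.

\bibitem{Dvo23} Z. Dvo\v{r}\'ak,
\emph{Clustered coloring of (path$+2K_1$)-free graphs on surfaces},
arXiv:2306.09834, 2023.

\bibitem{DN17} Z. Dvo\v{r}\'ak and S. Norin,
\emph{Islands in minor-closed classes. I. Bounded treewidth and
separators}, arXiv:1710.02727, 2017.

\bibitem{DN21} Z. Dvo\v{r}\'ak and S. Norin,
\emph{Weak diameter coloring of graphs on surfaces},
arXiv:2111.07147, 2021.

\bibitem{EJ14} L. Esperet and G. Joret,
\emph{Colouring planar graphs with three colours and no large
monochromatic components}, Combin. Probab. Comput. {\bf 23} (2014),
551--570. arXiv:1303.2487.

\bibitem{HLW06} S. Hoory, N. Linial, and A. Wigderson,
\emph{Expander graphs and their applications},
Bull. Amer. Math. Soc. {\bf 43} (2006), 439--561.

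\bibitem{KMRV97} J. Kleinberg, R. Motwani, P. Raghavan, and
S. Venkatasubramanian, \emph{Storage management for evolving databases},
Proc. 38th IEEE Symposium on Foundations of Computer Science (FOCS 1997),
353--362.

\bibitem{LMST08} N. Linial, J. Matou\v{s}ek, O. Sheffet, and G. Tardos,
\emph{Graph colouring with no large monochromatic components},
Combin. Probab. Comput. {\bf 17} (2008), 577--589.

\bibitem{LT80} R.J. Lipton and R.E. Tarjan,
\emph{Applications of a planar separator theorem},
SIAM J. Comput. {\bf 9} (1980), 615--627.

\bibitem{LO18} C.-H. Liu and S. Oum,
\emph{Partitioning $H$-minor free graphs into three subgraphs with no
large components}, J. Combin. Theory Ser. B {\bf 128} (2018), 114--133.

\bibitem{LW} C.-H. Liu and D.R. Wood,
\emph{Clustered coloring of graphs with bounded layered treewidth and
bounded degree}, arXiv:2209.12327. The bound first appeared in
arXiv:1905.08969.

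\bibitem{MT01} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces},
Johns Hopkins University Press, Baltimore, 2001.

\end{thebibliography}
\end{document}
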